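\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{^{\intercal}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\col}{\mathrm{col}}

\title{Single Proxy Synthetic Control with Many Donors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park and Tchetgen Tchetgen proved asymptotic normality of the single proxy synthetic control estimator for a fixed number of donors and a moment matrix of full rank. We remove both restrictions by means of a closed-form estimator that first compresses the donors into a few composite series. It needs no sparsity, rank selection or model for the treatment effect, and it allows trends and serial dependence. We bound its error with no condition on the strength of the donors. Its $t$-statistic is asymptotically standard normal as soon as one concentration parameter diverges, even if the estimated weights do not converge. Lower bounds, valid for every noise covariance matrix, show that neither the rate nor the threshold can be improved. With $N$ donors, $T$ periods and a signal of constant size in white noise, the original estimator is inconsistent unless $N=o(T)$. The new one gives valid inference for $N=o(T^2)$, beyond which no estimator is uniformly consistent. Given a bound on one auxiliary vector, we also obtain a confidence interval that is valid, and of rate-optimal length, at every signal strength.
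\end{abstract}

\section{Introduction}

A synthetic control predicts the untreated outcome of one treated unit by a weighted combination of untreated donors \citep{Abadie2010}. When the donors are noisy, least squares weights are biased, and it is natural to estimate the weights from instrumental variable moments instead \citep{Shi2021}. The single proxy synthetic control (SPSC) approach of \citet{PT} uses functions of time and of the treated unit's own outcome as instruments. Its main inferential result, Theorem 3.3 of that paper, states that a ridge-regularized moment estimator is asymptotically normal when the number of donors $N$ is fixed and the number of periods $T$ grows. Yet the method is designed for donor pools that are large relative to the number of instruments. Its application has 49 donors, 7 instruments and 217 pre-treatment periods.

Several papers treat weights that are numerous or not unique. \citet{IKM} obtain normal limits for regularized moment estimators of arbitrary rank in fixed dimension. \citet{Zhang2023} and \citet{Bennett2022} study nonparametric versions, in which regularization makes the nuisance estimates converge to selected solutions. \citet{Deaner2021} allows many proxies by exploiting low rank and sparsity. \citet{Hirshberg2021} allows $N\gg T$ for constrained least squares, provided that a certain oracle has negligible bias. Closest to our work is \citet{Fry2025}, who combines a fixed number of instruments with an orthogonal score and allows the weights to be partially identified. His conditions require convergent nuisance estimates, and cover dense weights with fewer donors than periods, or sparse weights with more. To our knowledge, the optimal rate and the attainable range of $N$ for unrestricted weights have not been determined.

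In this work we determine both. Theorem \ref{thm:main} gives an estimator with an explicit error bound $r_T$, whatever the number of donors, the rank of the moment matrix and the strength of the signal. It also gives a standard normal limit when a concentration parameter $\kappa_T$ diverges, and a confidence interval that does not need this condition. Theorem \ref{thm:lower} shows that $r_T$ and the condition $\kappa_T\to\infty$ are optimal in the minimax sense. Propositions \ref{prop:ridge} and \ref{prop:same} show that the original estimator does not attain these bounds for any ridge penalty, and that nothing is lost to first order in the setting for which it was analyzed.

The construction draws on several known ideas. We use an orthogonal score, as in \citet{DML} and \citet{Fry2025}. We learn a few linear combinations on a separate sample, as \citet{AK1995} do for instruments, and we obtain normality by conditioning on that sample, as in \citet{KimRamdas}. Common factors are captured by a randomized range finder \citep{HMT}. Our threshold is an analogue, for many donors, of the threshold for many weak instruments in \citet{ChaoSwanson} and \citet{MikushevaSun}. The main new steps are a dimension-free approximation bound for the compressed donors (Lemma \ref{lem:approx}) and a bound on the bias in terms of the estimator's own random standard error.

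\section{Setup and Review of the Single Proxy Framework}

\subsection{Setup}

We observe the treated unit's outcome $Y_t\in\R$ and the donors' outcomes $W_t\in\R^N$ for $t\le T=T_0+T_1$. The treatment indicator is $A_t=1(t>T_0)$. We assume that $Y_t=Y_t^{(A_t)}$ and that treatment does not affect $W_t$. The average treatment effect on the treated (ATT) at time $t$ is $\tau_t=\E\{Y_t^{(1)}-Y_t^{(0)}\}$. For known weights $a_t$, our target is
\[
\theta=\frac1{T_1}\sum_{t>T_0}a_t\tau_t .
\]
The choice $a_t=1$ gives the time-averaged ATT. If $\tau_t=x_t\T\beta$, as in the constant, polynomial and spline models of \citet{PT}, then $a_t=u\T(T_1^{-1}\sum_{s>T_0}x_sx_s\T)^{-1}x_t$ gives $\theta=u\T\beta$. We do not assume such a model.

Limits are taken as $T_1\to\infty$ with $T_1\le CT_0$, so the post-treatment period may be much shorter than the pre-treatment period. The law of the data and $N$ may change with $T$. The letters $c,C$ denote positive constants that depend on neither $T$ nor $N$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|v\|_B^2=v\T Bv$ for a positive definite matrix $B$, and $B^+$ and $\col(B)$ for the Moore--Penrose inverse and column space of any matrix.

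\subsection{Review of Existing Results}

\begin{assumption}[Linear Bridge Function]\label{as:bridge}
There is $\gamma^*\in\R^N$ such that $\E\{W_t\T\gamma^*\mid Y_t^{(0)}\}=Y_t^{(0)}$ for all $t$.
\end{assumption}

This is the SPSC model. Let $g_t=g(t,Y_t)\in\R^m$ be given instruments, with $m$ fixed. For example, $g_t=(D_t\T,Y_t)\T$ with a trend basis $D_t$ spans the same space as the detrended instruments recommended by \citet{PT}. Put
\[
G=\frac1{T_0}\sum_{t\le T_0}\E(g_tW_t\T),\qquad
b=\frac1{T_0}\sum_{t\le T_0}\E(g_tY_t),\qquad
w=\frac1{T_1}\sum_{t>T_0}a_t\E(W_t).
\]
Assumption \ref{as:bridge} implies that $\gamma^*$ belongs to $\Gamma=\{\gamma:G\gamma=b\}$ and that
\[
\frac1{T_1}\sum_{t>T_0}a_t\E(Y_t-W_t\T\gamma)=\theta+w\T(\gamma^*-\gamma).
\]
The right side is constant on $\Gamma$ exactly when $w\in\col(G\T)$. This range condition is therefore necessary and sufficient for the moments to determine $\theta$; compare \citet{ST2012}.

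\begin{assumption}[Identification]\label{as:id}
$G\ne0$ and $w=G\T\alpha_0$, where $\alpha_0=(G\T)^+w$ satisfies $\|\alpha_0\|\le C$.
\end{assumption}

Under the two assumptions, every $\gamma\in\R^N$ satisfies
\begin{equation}\label{eq:identity}
\frac1{T_1}\sum_{t>T_0}a_t\E(Y_t-W_t\T\gamma)=\theta+\alpha_0\T(b-G\gamma).
\end{equation}

Let $\wt G$ and $\wt b$ be the sample versions of $G$ and $b$. With identity weighting and a constant effect, the estimator of \citet{PT} is
\begin{equation}\label{eq:ridge}
\wt\gamma_\rho=(\wt G\T\wt G+\rho I)^{-1}\wt G\T\wt b,\qquad
\wt\theta_\rho=\frac1{T_1}\sum_{t>T_0}(Y_t-W_t\T\wt\gamma_\rho).
\end{equation}
Their proof of asymptotic normality takes $N$ fixed, $T_1\asymp T_0$ and $\rho=o(T^{-1/2})$. It shows that the weights converge to $\gamma_0=G^+b$ in two cases, where the limit of $G$ has full row rank or full column rank. Neither case need hold in a factor model. In their simulation design with trend terms, $G$ is $7\times16$ and has rank at most four.

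\section{A Donor Compression Approach}

\subsection{Assumptions}

Let $\Lambda=T_0^{-1}\sum_{t\le T_0}\E(W_tW_t\T)$. We take $\Lambda$ to be positive definite, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, which need not be bounded above or below. Put $q(\gamma)=(1+\|\gamma\|_\Lambda^2)^{1/2}$. Let $z_t=g_t$ for $t\le T_0$ and $z_t=a_t$ for $t>T_0$.

\begin{assumption}[Regularity]\label{as:reg}
The following hold for all $v$ with $\|v\|_\Lambda\le1$.
\begin{itemize}
\item[(i)] For all $t$, the tenth moments of $Y_t$, $\|z_t\|$ and $W_t\T v$ are at most $C$.
\item[(ii)] Within each of the two periods, the sequences $\E(z_tY_t)$ and $\E(z_tW_t\T v)$ have total variation at most $C$. So does $\E\{(W_t\T v)^2\}$ over $t\le T_0$.
\item[(iii)] The strong mixing and absolute regularity coefficients of $(Y_t,W_t)$ satisfy $\alpha_{\rm mix}(k)\le Ck^{-10}$ and $T_i\,\beta_{\rm mix}(\lceil T_i^{1/4}\rceil)\to0$ for $i=0,1$.
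\end{itemize}
\end{assumption}

Condition (ii) allows smooth trends in rescaled time and finitely many breaks. Condition (iii) does not restrict $N$ if the dependence has finite range. Suppose instead that the data are driven by $O(N)$ independent series that are uniformly geometrically $\rho$- and $\beta$-mixing. Then $\alpha_{\rm mix}(k)\le Ce^{-ck}$ and $\beta_{\rm mix}(k)\le CNe^{-ck}$ \citep[Section 5]{Bradley2005}, so (iii) holds when $\log N=o(T_1^{1/4})$.

The next assumption is needed only for exact normal limits.

\begin{assumption}[Nondegenerate Residuals]\label{as:var}
The sequence $a_t$ has total variation at most $C$, and $T_1^{-1}\sum_{t>T_0}a_t^2\ge c$. For every $\gamma\in\Gamma$ and every interval $\mathcal I$ of post-treatment times,
\[
\Var\Big\{\sum_{t\in\mathcal I}a_t(Y_t-W_t\T\gamma)\Big\}\ge c\,q(\gamma)^2\sum_{t\in\mathcal I}a_t^2 .
\]
\end{assumption}

The analyst chooses a fixed integer $0\le K<N$, the number of common factors to allow for. The results hold for every such choice. Define
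\begin{equation}\label{eq:omega}
\omega=\Big(\sum_{j>K}\lambda_j^2\Big)^{1/2},\qquad M=T_0G\T G+\Lambda .
\end{equation}
The concentration parameter and the rate are
\begin{align}
\kappa_T&=T_0\,\lambda_{\min}^+\big\{G(\Lambda+\omega I)^{-1}G\T\big\},\label{eq:kappa}\\
r_T^2&=\frac1{T_1}\min_{\gamma\in\Gamma}\big\{q(\gamma)^2+\omega^2\gamma\T(M+\omega I)^{-1}\gamma\big\},\label{eq:rate}
\end{align}
where $\lambda_{\min}^+$ denotes the smallest positive eigenvalue. The first term in \eqref{eq:rate} bounds, up to a constant, the variance of a synthetic control with known weights $\gamma$. The second is the cost of learning the weights.

\subsection{A Generative Model}

To interpret these quantities, suppose that $W_t=\mathfrak M f_t+e_t$. Here $f_t$ has at most $K$ coordinates, including deterministic ones, and $e_t$ is centered and uncorrelated with $f_t$, with $\|\Var(e_t)\|\le C$. Since $\omega$ is the Frobenius distance from $\Lambda$ to the matrices of rank at most $K$, we have $\omega\le C\sqrt N$, whatever the strengths of the factors.

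Let $s$ be the smallest positive singular value of $G$, and suppose that $\|\Lambda^{1/2}G^+\|\le C$. For $y\in\col(G)$,
\begin{equation}\label{eq:minnorm}
y\T\{G(\Lambda+\omega I)^{-1}G\T\}^+y=\min_{v:\,Gv=y}\big(\|v\|_\Lambda^2+\omega\|v\|^2\big).
\end{equation}
Taking $v=G^+y$ here and $\gamma=G^+b$ in \eqref{eq:rate} gives
\[
\kappa_T\ge\frac{cT_0}{1+\sqrt N/s^2},\qquad
r_T^2\le\frac C{T_1}\Big(1+\frac N{T_0s^4}\Big).
\]
Pervasive factors correspond to $s^2\asymp N$, but $s^2\ge c\sqrt N$ already gives $\kappa_T\to\infty$ and $r_T\asymp T_1^{-1/2}$ for every $N$. If $s\asymp1$, as when the pool is enlarged by irrelevant donors, then $\kappa_T\to\infty$ for $N=o(T_0^2)$.

\subsection{Estimation and Inference of the Treatment Effect}

We divide each period into three interleaved folds, so that all folds see the same trends. Index the pre- and post-treatment periods by $i=0,1$, and set
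\[
\ell_i=\lceil T_i^{1/3}\rceil,\qquad h_i=\lceil T_i^{1/4}\rceil,\qquad J_i=\lfloor T_i/\{3(\ell_i+h_i)\}\rfloor .
\]
Starting from its first time point, cut period $i$ into $J_i$ cycles and discard the remainder. Each cycle consists of three blocks of length $\ell_i$, each followed by a gap of length $h_i$. Fold $k$ consists of the $k$th blocks of all cycles. Let $\Av_{ik}$ denote the average over fold $k$ of period $i$.

\medskip\noindent\textbf{Stage 1: compression.}
Draw $\xi_t\sim N(0,I_K)$, independently over $t$ and of the data; no draws are needed if $K=0$. Let
\[
\Omega=\Av_{01}\{W_t(g_t\T,\xi_t\T)\},\qquad \V=\col(\Omega)\subset\R^N .
\]

\noindent\textbf{Stage 2: weights.}
Let $\wh G=\Av_{02}(g_tW_t\T)$, $\wh b=\Av_{02}(g_tY_t)$, $\wh\Lambda=\Av_{02}(W_tW_t\T)$ and $\wh w=\Av_{12}(a_tW_t)$. Let the columns of $Q$ be a basis of $\V$ with $Q\T\wh\Lambda Q=I$, and put $H=\wh GQ$. Define
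\[
\wh\gamma=Q(H\T H+I/T_0)^{-1}H\T\wh b,\qquad
\wh\alpha=(HH\T+I/T_1)^{-1}HQ\T\wh w .
\]
Such a basis exists with probability tending to one; otherwise set both estimates to zero. Thus $\wh\gamma$ applies the ridge formula \eqref{eq:ridge} to at most $m+K$ standardized composite donors $Q\T W_t$.

\medskip\noindent\textbf{Stage 3: evaluation.}
Let $S_{ij}$ be the average of $z_t(Y_t-W_t\T\wh\gamma)$ over the third block of cycle $j$ in period $i$. For $\alpha\in\R^m$, define
\begin{gather*}
\wh\theta(\alpha)=\frac1{J_1}\sum_jS_{1j}-\frac1{J_0}\sum_j\alpha\T S_{0j},\qquad
\wh\sigma(\alpha)^2=\wh V_1+\alpha\T\wh V_0\alpha,\\
\wh V_i=\frac1{2J_i^2}\sum_{j<J_i}(S_{i,j+1}-S_{ij})(S_{i,j+1}-S_{ij})\T .
\end{gather*}
The estimator is $\wh\theta=\wh\theta(\wh\alpha)$, with standard error $\wh\sigma=\wh\sigma(\wh\alpha)$. Differencing adjacent blocks removes the time-varying mean, which is why no model for $\tau_t$ is required.

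For weak signals we use a wider interval. Fix $p\in(0,1)$ and $\bar\alpha<\infty$, and let $z$ be the standard normal quantile of order $1-p/2$. With $\wh q=(1+\wh\gamma\T\wh\Lambda\wh\gamma)^{1/2}$, put
\[
\mathcal C=\bigcup_{\|\alpha\|\le\bar\alpha}\Big\{x\in\R:|x-\wh\theta(\alpha)|\le z\,\wh\sigma(\alpha)+\wh q\,T_1^{-3/5}\Big\}.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:bridge}, \ref{as:id} and \ref{as:reg} hold. The number of donors and the rank of $G$ are arbitrary and may vary with $T$.
\begin{itemize}
\item[(a)] $\wh\theta-\theta=O_P(r_T)$ and $\wh\sigma=O_P(r_T)$.
\item[(b)] If Assumption \ref{as:var} holds and $\kappa_T\to\infty$, then $(\wh\theta-\theta)/\wh\sigma$ converges in distribution to $N(0,1)$.
\item[(c)] The length of $\mathcal C$ is $O_P(r_T)$. If $\|\alpha_0\|\le\bar\alpha$, then $\liminf\Pr(\theta\in\mathcal C)\ge1-p$.
\end{itemize}
\end{theorem}

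All proofs are in the Appendix. The conclusions hold along every sequence of laws satisfying the assumptions, so (a) and (c) are uniform over all laws with given constants. In (b), $\kappa_T$ may diverge arbitrarily slowly. Neither $\wh\gamma$ nor $\wh\alpha$ need converge, and $\wh\sigma$ may remain random after rescaling. The point is that the bias is $O_P(\kappa_T^{-1/2})+o_P(1)$ times this random standard error.

\subsection{Optimality}\label{sec:lower}

Let $\Sigma$ be any positive definite $N\times N$ matrix, with eigenvalues $\sigma_1\ge\dots\ge\sigma_N$ and orthonormal eigenvectors $u_j$. Let $s>0$. Denote by $\mathcal P(\Sigma,s)$ the family of models
\begin{equation}\label{eq:bench}
Y_t^{(0)}=U_t-\theta A_t,\qquad Y_t^{(1)}=U_t^\circ,\qquad W_t=\mu Y_t^{(0)}+e_t .
\end{equation}
Here $U_t,U_t^\circ\sim N(0,1)$ and $e_t\sim N(0,\Sigma)$ are all independent. The parameters are $\theta\in[-1,1]$ and $\mu\in\mathrm{span}(u_{K+1},\dots,u_N)$ with $\|\mu\|=s$.

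Take $g_t=Y_t$ and $a_t=1$. Then $G=\mu\T$, $b=1$, $\alpha_0=-\theta$ and $\Lambda=\Sigma+\mu\mu\T$, and $\gamma^*=\mu/s^2$ is a bridge. Also $\Var(Y_t-W_t\T\gamma)=q(\gamma)^2$ for $t>T_0$. Hence all our assumptions hold with absolute constants. Put
\[
\omega_\Sigma=\Big(\sum_{j>K}\sigma_j^2\Big)^{1/2},\qquad
\delta_T^2=\frac1{T_1}\Big(1+\frac{\sigma_{K+1}}{s^2}+\frac{\omega_\Sigma^2}{T_0s^4}\Big).
\]

\begin{theorem}\label{thm:lower}
For all $N$, $\Sigma$ and $s$, every member of $\mathcal P(\Sigma,s)$ satisfies
\[
r_T\le2\delta_T,\qquad \kappa_T\ge\frac{T_0s^2}{2(\omega_\Sigma+s^2)} .
\]
There is $c>0$, depending only on the bound for $T_1/T_0$, such that every estimator $\check\theta$, even one that uses $\Sigma$ and $s$, satisfies
\[
\sup_{\mathcal P(\Sigma,s)}\Pr\big\{|\check\theta-\theta|\ge c\min(\delta_T,1)\big\}\ge\frac14 .
\]
\end{theorem}

Thus $\wh\theta$, truncated to $[-1,1]$, attains the minimax rate in each of these families. Applying the lower bound to the midpoint of an interval shows, for $p<1/4$ and $\bar\alpha=1$, that $\mathcal C\cap[-1,1]$ has rate-optimal length.

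The threshold in Theorem \ref{thm:main}(b) is also sharp. If $T_0s^2/\omega_\Sigma\to\infty$, then (b) applies throughout the family, and $\delta_T\to0$ when $T_1\asymp T_0$. If instead $\kappa_T$ is bounded along some sequence of members, then $T_0s^2/\omega_\Sigma$ is bounded. In that case $\delta_T$ is bounded away from zero, and no estimator is uniformly consistent.

Finally, a bound such as $\bar\alpha$ cannot be dispensed with in (c). If $\theta$ is unrestricted in \eqref{eq:bench}, the laws at any two values of $\theta$ merge as $s\to0$. This is the obstruction studied by \citet{Dufour1997}; see also \citet{Smucler2025}.

\subsection{Comparison with the Ridge Estimator}

The original estimator is attenuated by the noise of many donors, and no penalty corrects this.

\begin{proposition}\label{prop:ridge}
In model \eqref{eq:bench} with $\Sigma=I$, $s=1$ and $g_t=Y_t$, for any sequence $N$,
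\[
\sup_{\rho>0}\Big|\wt\theta_\rho-\frac{\theta}{1+N/T_0+\rho}\Big|=O_P(T_1^{-1/2}).
\]
\end{proposition}

Take $T_0\asymp T_1$ and a fixed $\theta\neq0$ in this model. Even with a data-dependent penalty, $\wt\theta_\rho$ is root-$T$ consistent only if $N=O(T^{1/2})$, and consistent only if $N=o(T)$. For $\wh\theta$ the corresponding ranges are $N=O(T)$ and $N=o(T^2)$. By Theorem \ref{thm:lower}, both are the largest possible.

In the regular case, the cost of splitting the sample is removed by averaging. Let $\bar\theta$ be the mean of the three estimators obtained by cyclically permuting the roles of the folds. Let $\bar\sigma^2$ be the sum of their squared standard errors divided by nine.

\begin{proposition}\label{prop:same}
Suppose that the conditions of Theorem \ref{thm:main}(b) hold with $K=0$. Suppose also that $G$ has rank $\min(m,N)$ and that $\gamma_0=G^+b$ satisfies $\omega^2\gamma_0\T(M+\omega I)^{-1}\gamma_0=o\{q(\gamma_0)^2\}$. Then
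\[
\bar\theta=\frac1{T_1}\sum_{t>T_0}a_t(Y_t-W_t\T\gamma_0)-\frac1{T_0}\sum_{t\le T_0}\alpha_0\T g_t(Y_t-W_t\T\gamma_0)+o_P\{q(\gamma_0)T_1^{-1/2}\},
\]
and $(\bar\theta-\theta)/\bar\sigma$ converges in distribution to $N(0,1)$.
\end{proposition}

The conditions on $\kappa_T$, $G$ and $\gamma_0$ hold when $N$ is fixed, $\Lambda$ is bounded and $G$ has a limit of full rank. For $a_t=1$, the display is then the usual first-order expansion of \eqref{eq:ridge}, so the two estimators have the same limit law. In the model of Proposition \ref{prop:ridge}, the expansion holds for $\bar\theta$ whenever $N=o(T_0)$.

\section{Concluding Remarks}

The difficulty of the SPSC problem depends on the size of the donor pool through $\omega$, which is of order at most $\sqrt N$ in a factor model. Compressing the donors on a separate fold attains the resulting rate and threshold. The proofs of the upper bounds use Assumption \ref{as:bridge} only through $\Gamma\ne\emptyset$ and \eqref{eq:identity}. They therefore apply also to the linear proximal moments of \citet{Shi2021}, with the additional proxies included in the mixing process.

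Some limitations remain. We keep the number of instruments fixed and treat linear bridges and linear functionals of the ATT, whereas \citet{PT} also allow nonlinear effect models. Our moment and mixing conditions replace their high-level limit assumptions. Optimality is in the worst case over the families $\mathcal P(\Sigma,s)$ and up to constants, so structure such as sparsity may allow faster rates. Finite-sample performance is not studied here.

\appendix

\section{Proof of Theorems}

\subsection{Preliminaries}

If successive blocks of a process are separated by gaps of lengths $k_1,k_2,\dots$, their joint law is within total variation distance $\sum_j\beta_{\rm mix}(k_j)$ of the product of their marginal laws. This follows by induction from the definition of $\beta_{\rm mix}$; see \citet{Yu1994}. For our blocks the distance is at most $3J_0\beta_{\rm mix}(h_0)+3J_1\beta_{\rm mix}(h_1)\to0$. Our procedure uses only the blocks, so in analyzing it we may treat them as independent, each with its original law. Note that $J_i\asymp T_i^{2/3}$ and $J_i\ell_i/T_i\to1/3$.

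\begin{lemma}\label{lem:mom}
Let $v,v'$ be nonrandom with $\|v\|_\Lambda,\|v'\|_\Lambda\le1$. Let $X_t$ be a coordinate of $z_tY_t$ or of $z_tW_t\T v$, or, in period $0$, the product $(W_t\T v)(W_t\T v')$. Let $\bar x_i$ be the average of $\E X_t$ over all of period $i$. For each block $\mathcal B$ and fold $k$ of that period,
\[
\E\Big\{\sum_{t\in\mathcal B}(X_t-\E X_t)\Big\}^4\le C\ell_i^2,\qquad
|\E\Av_{ik}X_t-\bar x_i|\le CT_i^{-2/3},\qquad
\E(\Av_{ik}X_t-\bar x_i)^2\le \frac C{T_i}.
\]
\end{lemma}

\begin{proof}
The $X_t$ are bounded in $L^5$. The inequality of \citet{Davydov1968} bounds the covariance of $L^{p_1}$ and $L^{p_2}$ variables at time distance $d$ by $C\alpha_{\rm mix}(d)^{1-1/p_1-1/p_2}$ times the product of their norms. In particular $|\mathrm{Cov}(X_t,X_{t+d})|\le C(1+d)^{-6}$.

Expand the fourth moment over $t_1\le\dots\le t_4$, and split each product at its largest gap $d$. The covariance across this gap is at most $C(1+d)^{-2}$, since $1/p_1+1/p_2=4/5$. There are at most $3\ell_i(1+d)^2$ quadruples for each $d<\ell_i$, so these covariances contribute $O(\ell_i^2)$. A split at the middle gap also leaves a product of two covariances, and these products sum to $O(\ell_i^2)$. This proves the first bound.

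Within a cycle, the block and cycle averages of $\E X_t$ differ by at most its variation over that cycle. The total variation is bounded, using polarization in the case of products. The discarded remainder has length $O(T_i^{1/3})$. This proves the second bound. The third follows from the first two and independence of the blocks.
\end{proof}

\subsection{Approximation by the Compressed Donors}

\begin{lemma}\label{lem:approx}
There is a random variable $\zeta=O_P(1)$ such that, with probability tending to one,
\[
\min_{x\in\V}\|x-v\|_M\le\zeta\,\omega\,\{v\T(M+\omega I)^{-1}v\}^{1/2}\quad\text{for all }v\in\R^N .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ contain the first $K$ orthonormal eigenvectors of $\Lambda$, and let $D=\mathrm{diag}(\lambda_1,\dots,\lambda_K)$. Put
\[
\Lambda_-=(I-\Phi\Phi\T)\Lambda,\qquad B=[\,T_0^{1/2}G\T,\ \Phi D^{1/2}\,].
\]
Then $M=BB\T+\Lambda_-$, $\|\Lambda_-\|\le\omega$ and $\mathrm{tr}(\Lambda_-^2)=\omega^2$.

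\emph{Step 1: $\V$ is a perturbation of $\col(B)$.}
Let $Z=T_0^{1/2}(\Omega-[G\T,0])$. Lemma \ref{lem:mom} and independence of the $\xi_t$ give $\E\|Z\T v\|^2\le C\|v\|_\Lambda^2$ for nonrandom $v$. Write $D^{-1/2}\Phi\T Z=[Z_1,Z_2]$, where $Z_2$ is $K\times K$. Then $Z_1=O_P(1)$. Given the data, the columns of $Z_2$ are independent centered normal vectors with covariance
\[
\frac{T_0}{J_0\ell_0}D^{-1/2}\Phi\T\Av_{01}(W_tW_t\T)\Phi D^{-1/2}=3I+o_P(1),
\]
again by Lemma \ref{lem:mom}. So $Z_2$ is invertible with probability tending to one, and $Z_2^{-1}=O_P(1)$. Now
\[
T_0^{1/2}\Omega=BR+(I-\Phi\Phi\T)Z,\qquad R=\begin{pmatrix}I&0\\Z_1&Z_2\end{pmatrix},\qquad R^{-1}=O_P(1),
\]
with $R=I$ if $K=0$. Hence $\V=\col(B+\Delta)$, where $\Delta=(I-\Phi\Phi\T)ZR^{-1}$.

For a nonrandom matrix $L$, summing over rows shows that the expected squared Frobenius norm of $L(I-\Phi\Phi\T)Z$ is at most $C\,\mathrm{tr}(L\Lambda_-L\T)$. Let $P$ be the orthogonal projection onto $\col(B)$, which has rank at most $m+K$. Taking $L=P$ and $L=\Lambda_-^{1/2}$ gives
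\begin{equation}\label{eq:Delta}
e:=\|P\Delta\|=O_P(\omega^{1/2}),\qquad \|\Lambda_-^{1/2}\Delta\|=O_P(\omega).
\end{equation}

\emph{Step 2: vectors in $\col(B)$.}
Let $P_*$ project onto the left singular vectors of $B$ whose singular values exceed $2e$. Then $\|B^+P_*\Delta\|\le1/2$ and $\|B\T(I-P_*)\|\le2e$. Given $x\in\R^{m+K}$, put $\wt x=(I+B^+P_*\Delta)^{-1}x$, so that $\|\wt x\|\le2\|x\|$. Since $BB^+P_*=P_*$,
\[
(B+\Delta)\wt x=Bx+d,\qquad d=(I-P_*)\Delta\wt x .
\]
As $B\T(I-P_*)=B\T(I-P_*)P$ and $\|P_*\Delta\|\le e$, we have
\[
\|B\T d\|\le4e^2\|x\|,\qquad
\|\Lambda_-^{1/2}d\|\le2\big(\|\Lambda_-^{1/2}\Delta\|+\omega^{1/2}e\big)\|x\| .
\]
By \eqref{eq:Delta}, the $M$-distance from $Bx$ to $\V$ is at most $O_P(\omega)\|x\|$, uniformly in $x$.

\emph{Step 3: general vectors.}
Put $y=(BB\T+\omega I)^{-1}v$, so that $v=B(B\T y)+\omega y$. Because $M\preceq BB\T+\omega I$, both $\|B\T y\|^2$ and $\|y\|_M^2$ are at most
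\[
y\T(BB\T+\omega I)y=v\T(BB\T+\omega I)^{-1}v\le2v\T(M+\omega I)^{-1}v .
\]
Apply Step 2 with $x=B\T y$ and use the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:inverse}
Suppose that $\kappa_T\to\infty$. With probability tending to one, every $y\in\col(G)$ equals $Gx$ for some $x\in\V$ with
\[
\|x\|_\Lambda\le2(1+\zeta)(T_0/\kappa_T)^{1/2}\|y\| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:minnorm} there is $v$ with $Gv=y$ and $\|v\|_\Lambda^2+\omega\|v\|^2\le T_0\|y\|^2/\kappa_T$. Lemma \ref{lem:approx} gives $x_1\in\V$ with $\|x_1-v\|_M\le\zeta\omega^{1/2}\|v\|$. Therefore
\[
\|y-Gx_1\|\le\zeta\kappa_T^{-1/2}\|y\|,\qquad \|x_1\|_\Lambda\le(1+\zeta)(T_0/\kappa_T)^{1/2}\|y\| .
\]
On the event $\zeta\kappa_T^{-1/2}\le1/2$, repeat the construction with $y-Gx_1\in\col(G)$ in place of $y$, and so on. The sum $x=\sum_jx_j$ converges in $\V$ and has the stated properties.
\end{proof}

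\subsection{The Second and Third Stages}

Define $F(\gamma)=\{T_0\|b-G\gamma\|^2+q(\gamma)^2\}^{1/2}$. It is $1$-Lipschitz for $\|\cdot\|_M$, and it equals $q$ on $\Gamma$.

\begin{lemma}\label{lem:fit}
We have $F(\wh\gamma)\le O_P(1)\min_{\gamma\in\V}F(\gamma)$, $\wh q/q(\wh\gamma)=1+o_P(1)$ and $\wh\alpha=O_P(1)$. Moreover, uniformly in $x\in\V$,
\[
|(\wh\alpha-\alpha_0)\T Gx|\le O_P(T_1^{-1/2})\|x\|_\Lambda .
\]
\end{lemma}

\begin{proof}
Condition on fold 1 and the $\xi_t$, and apply Lemma \ref{lem:mom} to a $\Lambda$-orthonormal basis of $\V$. This basis has at most $m+K$ elements. Hence $x\T\wh\Lambda x/x\T\Lambda x\to1$ in probability, uniformly over nonzero $x\in\V$. So $Q$ exists with probability tending to one, $Q\T\Lambda Q=I+o_P(1)$, and the claim about $\wh q$ holds. In the same way,
\begin{equation}\label{eq:fold2}
\|(\wh G-G)Q\|+\|\wh b-b\|=O_P(T_0^{-1/2}),\qquad \|Q\T(\wh w-w)\|=O_P(T_1^{-1/2}).
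\end{equation}

The vector $\wh\gamma$ minimizes $\wh F(\gamma)^2=T_0\|\wh b-\wh G\gamma\|^2+1+\gamma\T\wh\Lambda\gamma$ over $\V$. By \eqref{eq:fold2}, uniformly on $\V$,
\[
T_0^{1/2}\|(\wh b-\wh G\gamma)-(b-G\gamma)\|\le O_P(1)\,q(\gamma).
\]
Thus both $\wh F/F$ and $F/\wh F$ are $O_P(1)$ uniformly on $\V$, which proves the first claim.

The vector $\wh\alpha$ minimizes $T_1\|Q\T(\wh w-\wh G\T\alpha)\|^2+\|\alpha\|^2$. The value at $\alpha_0$ is $O_P(1)$, by \eqref{eq:fold2} and $T_1\le CT_0$. So $\wh\alpha=O_P(1)$ and $Q\T(\wh w-\wh G\T\wh\alpha)=O_P(T_1^{-1/2})$. The last claim follows from
\[
Q\T G\T(\wh\alpha-\alpha_0)=Q\T(\wh w-w)-Q\T(\wh G-G)\T\wh\alpha-Q\T(\wh w-\wh G\T\wh\alpha).\qedhere
\]
\end{proof}

Let $\mathcal F$ be generated by folds 1 and 2 of both periods and by the $\xi_t$. From now on write $q=q(\wh\gamma)$, and define
\begin{gather*}
X_{ij}=S_{ij}-\E(S_{ij}\mid\mathcal F),\qquad \bar X_i=\frac1{J_i}\sum_jX_{ij},\qquad V_i=\Var(\bar X_i\mid\mathcal F),\\
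X(\alpha)=\bar X_1-\alpha\T\bar X_0,\qquad \sigma(\alpha)^2=V_1+\alpha\T V_0\alpha .
\end{gather*}

\begin{lemma}\label{lem:eval}
We have $\|V_i\|\le Cq^2/T_i$. Uniformly in $\alpha\in\R^m$,
\begin{align}
\wh\theta(\alpha)-\theta&=X(\alpha)+(\alpha_0-\alpha)\T(b-G\wh\gamma)+(1+\|\alpha\|)\,q\,O(T_1^{-2/3}),\label{eq:exp}\\
\wh\sigma(\alpha)&=\sigma(\alpha)+(1+\|\alpha\|)\,q\,O_P(T_1^{-2/3}).\label{eq:se}
\end{align}
Let $\alpha$ be $\mathcal F$-measurable. On the event $\sigma(\alpha)\ge qT_1^{-5/8}$, the conditional law of $X(\alpha)/\sigma(\alpha)$ given $\mathcal F$ is within Kolmogorov distance $C(1+\|\alpha\|^2)T_1^{-1/12}$ of $N(0,1)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:exp} follows from \eqref{eq:identity} and the second bound of Lemma \ref{lem:mom}. Given $\mathcal F$, the $X_{ij}$ are independent and centered, with $\E(\|X_{ij}\|^4\mid\mathcal F)\le Cq^4/\ell_i^2$. This gives the bound on $V_i$, and also
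\begin{equation}\label{eq:four}
\sum_j\E(\|X_{ij}/J_i\|^4\mid\mathcal F)\le Cq^4T_i^{-8/3}.
\end{equation}
By the Berry--Esseen theorem and the Cauchy--Schwarz inequality, the Kolmogorov distance is at most $C(1+\|\alpha\|^2)q^2T_1^{-4/3}/\sigma(\alpha)^2$. This proves the last claim.

Define $\wt V_i$ and $\wt\sigma(\alpha)$ like $\wh V_i$ and $\wh\sigma(\alpha)$, with $X_{ij}$ in place of $S_{ij}$. The conditional mean of $\wt V_i$ differs from $V_i$ only through the two end blocks, by $O(q^2J_i^{-2}\ell_i^{-1})$. Its summands are conditionally $1$-dependent, so by \eqref{eq:four} each entry has conditional variance $O(q^4T_i^{-8/3})$. Thus $\wt V_i-V_i=q^2O_P(T_i^{-4/3})$. Since $|\wt\sigma-\sigma|\le|\wt\sigma^2-\sigma^2|^{1/2}$, equation \eqref{eq:se} holds for $\wt\sigma(\alpha)$.

The blocks of a fold are translates of one another, so Assumption \ref{as:reg}(ii) gives
\[
\sum_{j<J_i}\|\E(S_{i,j+1}-S_{ij}\mid\mathcal F)\|\le Cq .
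\]
By Minkowski's inequality, $|\wh\sigma(\alpha)-\wt\sigma(\alpha)|\le Cq(J_1^{-1}+\|\alpha\|J_0^{-1})$. This proves \eqref{eq:se}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Part (a).}
Apply Lemma \ref{lem:approx} to the minimizer in \eqref{eq:rate}. The Lipschitz property of $F$ gives $\min_\V F=O_P(T_1^{1/2}r_T)$, and Lemma \ref{lem:fit} gives the same bound for $F(\wh\gamma)$. As $T_1\le CT_0$,
\[
qT_1^{-1/2}+\|b-G\wh\gamma\|=O_P(r_T).
\]
Lemma \ref{lem:eval} now shows that, uniformly in $\alpha$,
\begin{equation}\label{eq:unif}
|\wh\theta(\alpha)-\theta|+\wh\sigma(\alpha)\le(1+\|\alpha\|)\,O_P(r_T).
\end{equation}
Since $\wh\alpha=O_P(1)$, part (a) follows.

\medskip\noindent\emph{Part (b).}
Put $y=b-G\wh\gamma=G(\gamma^*-\wh\gamma)$. With probability tending to one, Lemma \ref{lem:inverse} provides $x\in\V$ with $Gx=y$. Then $\gamma^\circ=\wh\gamma+x$ lies in $\Gamma\cap\V$. By Lemma \ref{lem:fit},
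\[
T_0^{1/2}\|y\|\le F(\wh\gamma)\le O_P(1)\,q(\gamma^\circ)\le O_P(1)\,q+O_P(\kappa_T^{-1/2})\,T_0^{1/2}\|y\| .
\]
The last term can be absorbed on the left, so $T_0^{1/2}\|y\|=q\,O_P(1)$. The bound in Lemma \ref{lem:inverse} becomes
\begin{equation}\label{eq:close}
\|\gamma^\circ-\wh\gamma\|_\Lambda=q\,O_P(\kappa_T^{-1/2}).
\end{equation}
The bias term in \eqref{eq:exp} is $(\alpha_0-\wh\alpha)\T Gx$, which by Lemma \ref{lem:fit} and \eqref{eq:close} is $qT_1^{-1/2}O_P(\kappa_T^{-1/2})$. Therefore
\begin{equation}\label{eq:lin}
\wh\theta-\theta=X(\wh\alpha)+q\,o_P(T_1^{-1/2}),\qquad \wh\sigma=\sigma(\wh\alpha)+q\,o_P(T_1^{-1/2}).
\end{equation}

It remains to bound $\sigma(\wh\alpha)$ from below. For nonrandom $\gamma$, let $\nu(\gamma)$ be the standard deviation of $\Av_{13}\{a_t(Y_t-W_t\T\gamma)\}$. The averaging argument in Lemma \ref{lem:mom} shows that $\Av_{13}a_t^2$ is bounded below for large $T_1$. So Assumption \ref{as:var}, applied to each block, gives $\nu(\gamma)\ge c\,q(\gamma)T_1^{-1/2}$ for all $\gamma\in\Gamma$. Also $|\nu(\gamma)-\nu(\gamma')|\le C\|\gamma-\gamma'\|_\Lambda T_1^{-1/2}$ for all $\gamma,\gamma'$. Together with \eqref{eq:close}, these bounds show that
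\[
\sigma(\wh\alpha)\ge\nu(\wh\gamma)\ge \tfrac12c\,qT_1^{-1/2}
\]
with probability tending to one. Part (b) follows from \eqref{eq:lin} and the last claim of Lemma \ref{lem:eval}.

\medskip\noindent\emph{Part (c).}
The length bound follows from \eqref{eq:unif} and $\wh qT_1^{-1/2}=O_P(r_T)$. For coverage, consider the member of the union with $\alpha=\alpha_0$. Its bias term in \eqref{eq:exp} vanishes. By \eqref{eq:exp} and \eqref{eq:se}, outside an event of vanishing probability, $\theta\notin\mathcal C$ implies
\[
|X(\alpha_0)|>z\,\sigma(\alpha_0)+\tfrac12qT_1^{-3/5}.
\]
If $\sigma(\alpha_0)\ge qT_1^{-5/8}$, this event has conditional probability at most $p+CT_1^{-1/12}$, by Lemma \ref{lem:eval}. Otherwise Chebyshev's inequality bounds its conditional probability by $4T_1^{-1/20}$. Taking expectations completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

The Frobenius distance to the matrices of rank at most $K$ is $1$-Lipschitz, so $\omega\le\omega_\Sigma+s^2$. For $\gamma=\mu/s^2$ we have $q(\gamma)^2\le2+\sigma_{K+1}/s^2$ and
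\[
\omega^2\gamma\T(M+\omega I)^{-1}\gamma\le\omega^2\gamma\T(T_0\mu\mu\T+\omega I)^{-1}\gamma\le\frac{\omega^2}{T_0s^4}\le\frac{2\omega_\Sigma^2}{T_0s^4}+2 .
\]
Hence $r_T\le2\delta_T$. By the Cauchy--Schwarz inequality,
\[
\kappa_T\ge\frac{T_0s^4}{\mu\T(\Lambda+\omega I)\mu}\ge\frac{T_0s^2}{\sigma_{K+1}+s^2+\omega}\ge\frac{T_0s^2}{2(\omega_\Sigma+s^2)} .
\]

For the lower bound, place a prior on $\mu$ and let $f_\theta$ be the resulting density of the observations. Suppose that its Fisher information is at most $\mathcal J$ for $\theta\in[0,1]$, and put $\delta=\min(\mathcal J^{-1/2},1)$. The total variation distance between $f_0$ and $f_\delta$ is at most
\[
\|f_\delta^{1/2}-f_0^{1/2}\|_{L^2}\le\tfrac12\delta\mathcal J^{1/2}\le\tfrac12 .
\]
So every estimator errs by at least $\delta/2$ with probability at least $1/4$ under $f_0$ or $f_\delta$, and hence under some member of the family. We use two priors.

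First take $\mu=su_{K+1}$. Only the post-treatment vectors $W_t\sim N(-\theta\mu,\Sigma+\mu\mu\T)$ carry information about $\theta$, and
\begin{equation}\label{eq:info1}
\mathcal J^{-1}=T_1^{-1}(1+\sigma_{K+1}/s^2).
\end{equation}

Next take $\mu=\sum_{j>K}\varepsilon_j(s\sigma_j/\omega_\Sigma)u_j$ with independent uniform signs $\varepsilon_j$. Priors of this form are standard in heteroscedastic signal detection \citep{LLM2012}. Reveal $U=(U_t)_{t\le T}$ to the statistician, which can only increase the information, and put $A=(A_t)_{t\le T}$. Given $U$, the vectors $X_j=(u_j\T W_t/\sigma_j^{1/2})_{t\le T}$ are independent. Those with $j\le K$ do not involve $\theta$. For $j>K$, $X_j$ is an equal mixture of $N(x,I_T)$ and $N(-x,I_T)$, where
\[
x=c_j(U-\theta A),\qquad c_j^2=s^2\sigma_j/\omega_\Sigma^2 .
\]
With $d=\partial x/\partial\theta=-c_jA$, its score is $(d\T X_j)\tanh(x\T X_j)-d\T x$. A normal variable $Z$ satisfies $\E Z^4\le3(\E Z^2)^2$. So if $\|x\|\le1$, the conditional variance of the score is at most
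\[
\E\{(d\T X_j)^2(x\T X_j)^2\mid U\}\le3\|d\|^2\|x\|^2(1+\|x\|^2)^2\le12\|d\|^2\|x\|^2 .
\]
If $\|x\|>1$ the final bound still holds, because the information with $\varepsilon_j$ revealed is $\|d\|^2$. Now $\|A\|^2=T_1$, $\E\|U-\theta A\|^2\le2T$ and $\sum_{j>K}c_j^4=s^4/\omega_\Sigma^2$. We may therefore take
\begin{equation}\label{eq:info2}
\mathcal J=24\,TT_1s^4/\omega_\Sigma^2 .
\end{equation}
Since $T\le(1+C)T_0$, the larger of the two values of $\mathcal J^{-1}$ in \eqref{eq:info1} and \eqref{eq:info2} is at least a constant multiple of $\delta_T^2$.\qed

\subsection{Proof of Propositions \ref{prop:ridge} and \ref{prop:same}}

\begin{proof}[Proof of Proposition \ref{prop:ridge}]
Here $\wt b=T_0^{-1}\sum_{t\le T_0}U_t^2=1+O_P(T_0^{-1/2})$, and $\wt G\T=\wt b\mu+(\wt b/T_0)^{1/2}Z$ with $Z\sim N(0,I_N)$. Since $\|Z\|^2=N+O_P(N^{1/2})$ and $N^{1/2}/T_0\le(1+N/T_0)T_0^{-1/2}$,
\[
\wt G\mu=1+O_P(T_0^{-1/2}),\qquad \|\wt G\|^2=(1+N/T_0)\{1+O_P(T_0^{-1/2})\}.
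\]
As $\wt\gamma_\rho=\wt b\,\wt G\T/(\|\wt G\|^2+\rho)$, it follows that $\mu\T\wt\gamma_\rho=(1+N/T_0+\rho)^{-1}+O_P(T_0^{-1/2})$ and $\|\wt\gamma_\rho\|=O_P(1)$, uniformly in $\rho$. With bars denoting post-treatment averages,
\[
\wt\theta_\rho=\bar U^\circ+(\theta-\bar U)\mu\T\wt\gamma_\rho-\bar e\T\wt\gamma_\rho .
\]
The direction of $\wt\gamma_\rho$ does not depend on $\rho$ and is independent of $\bar e\sim N(0,I_N/T_1)$. So the last term is $O_P(T_1^{-1/2})$ uniformly in $\rho$, as are $\bar U$ and $\bar U^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:same}]
Write $q_0=q(\gamma_0)$ and consider one assignment of the folds. We have $\dim\V\le\min(m,N)=\mathrm{rank}(G)$. On the event of Lemma \ref{lem:inverse}, $G$ thus maps $\V$ bijectively onto $\col(G)$, and
\begin{equation}\label{eq:inj}
\|x\|_\Lambda\le o_P(T_0^{1/2})\|Gx\|\quad\text{uniformly in }x\in\V .
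\end{equation}
Lemma \ref{lem:approx} gives $\gamma'\in\V$ with $\|\gamma'-\gamma_0\|_M=o_P(q_0)$. Since $G(\gamma'-\gamma^\circ)=G(\gamma'-\gamma_0)$, \eqref{eq:inj} gives $\|\gamma'-\gamma^\circ\|_\Lambda=o_P(q_0)$. Together with \eqref{eq:close}, this yields $\|\wh\gamma-\gamma_0\|_\Lambda=o_P(q_0)$ and $q/q_0=1+o_P(1)$.

By Lemma \ref{lem:fit} and \eqref{eq:inj}, the component of $\wh\alpha-\alpha_0$ in $\col(G)$ is $o_P\{(T_0/T_1)^{1/2}\}$. Also $\wh\alpha\in\col(H)$, so $\wh\alpha=\wh Gx$ for some $x\in\V$. By \eqref{eq:fold2} and \eqref{eq:inj}, $\|\wh\alpha-Gx\|=o_P(1)\|Gx\|$. This is $o_P(1)$ because $\wh\alpha=O_P(1)$. As $\alpha_0\in\col(G)$, the component of $\wh\alpha-\alpha_0$ orthogonal to $\col(G)$ is $o_P(1)$. Hence $(\wh\alpha-\alpha_0)\T\bar X_0$ has conditional standard deviation $o_P(q_0T_1^{-1/2})$.

Replacing $(\wh\alpha,\wh\gamma)$ by $(\alpha_0,\gamma_0)$ therefore changes $X(\wh\alpha)$ by a conditionally centered variable whose conditional standard deviation is $o_P(q_0T_1^{-1/2})$. So \eqref{eq:lin} remains true after this replacement. The three resulting leading terms use disjoint folds and are independent. By Assumption \ref{as:var} and the fourth moment bound \eqref{eq:four} at $\gamma_0$, Lyapunov's theorem applies to their mean. This gives the normal limit for $(\bar\theta-\theta)/\bar\sigma$.

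Finally, return to the original dependent process. In period $i$, the mean of the leading terms gives weight $1/(3J_i\ell_i)$ to each centered summand in a block, and zero weight to the others. The squared differences between these weights and $1/T_i$ sum to $1/(3J_i\ell_i)-1/T_i=o(1/T_i)$. The covariances are summable, so passing to uniform weights costs $o_P(q_0T_1^{-1/2})$. By \eqref{eq:identity} and $G\gamma_0=b$, the two full-period averages in the statement have means $\theta$ and $0$. This proves the expansion.
\end{proof}

\end{document}
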